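\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Phase separation at singular points]{Phase separating solutions at singular points of the interface: saddle towers, droplets and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two strongly competing components near points where the sheets of the limiting interface cross. For every $d\ge2$ we construct a continuum of entire solutions of $\Delta u=uv^2$, $\Delta v=vu^2$ in $\R^3$, all asymptotic to $\operatorname{Re}(x_1+ix_2)^d$, which are periodic and non-constant in $x_3$ and whose phases have infinite topology. We also show that a single non-degenerate segregated state is the limit of at least $c\beta^{1/(2d+2)}$ solutions of the system with coupling $\beta$, with unbounded Morse indices. Finally, in the plane we find entire solutions of polynomial growth whose interface contains any number of nested closed curves.
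\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Standing waves of a binary Bose--Einstein condensate with strong repulsion between the species correspond to positive solutions of
\begin{equation}\label{gp}
-\Delta u=f(u,x)-\beta uv^2,\qquad -\Delta v=f(v,x)-\beta vu^2 .
\end{equation}
Suppose that $f$ is odd in its first argument. As $\beta\to\infty$, bounded families of solutions converge along subsequences to pairs $(w^+,w^-)$ with $-\Delta w=f(w,x)$, see \cite{nttv,dwz}.

Kowalczyk, Pistoia and Vaira \cite{kpv} studied the converse problem in planar domains. They start from a non-degenerate $w$ whose nodal set is a closed curve on which $\nabla w\neq0$. They obtain a solution of \eqref{gp} by inserting across this curve the one dimensional solution, found in \cite{blwz}, of
\begin{equation}\label{e}
\Delta u=uv^2,\qquad \Delta v=vu^2 .
\end{equation}
The radial case is treated in \cite{cs}, and linear estimates in any dimension are proved in \cite{sourdis}; see also \cite{dancer2}. In these constructions the limit $w$ dictates the shape of the solution, and the interface $\{u=v\}$ is a small deformation of the nodal set of $w$.

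At a zero of $w$ where $\nabla w$ vanishes, the one dimensional profile has to be replaced by other entire solutions of \eqref{e} with polynomial growth \cite{sz1}. Every such solution is asymptotic at infinity to a harmonic polynomial \cite{btww}. If the polynomial is linear, the solution is one dimensional \cite{wang}. For each degree $d$, Berestycki, Terracini, Wang and Wei \cite{btww} constructed a planar solution modelled on $\operatorname{Re}(x_1+ix_2)^d$, and Soave and Zilio \cite{sz2} found examples in higher dimension. The classification of the solutions of degree $d$ is Open Problem 3 of \cite{btww}.

Both lines of work lead to the same question: {\em does the segregated limit determine the solution, or at least the topology of its phases?} We show that at singular points of the nodal set it determines neither.

\subsection{Statement of the results}

Fix an integer $d\ge2$. We write $z=x_1+ix_2=re^{i\theta}$, denote by $B_R$ the disc $\{|z|<R\}$, and set
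\[
w=\operatorname{Re}z^d,\qquad W=(w^+,w^-),\qquad U=(u,v).
\]

\begin{definition}
A pair $U$ is $d$-symmetric if it is invariant under $z\mapsto\bar z$ and $z\mapsto e^{2\pi i/d}z$. For such a pair we let
\[
(TU)(z)=\big(v(e^{i\pi/d}z),\,u(e^{i\pi/d}z)\big).
\]
The variable $x_3$, when present, is left unchanged by these operations.
\end{definition}

The map $T$ is an involution on $d$-symmetric pairs. It preserves \eqref{e} and fixes $W$. Our main result is the following.

\begin{theorem}\label{t1}
There is $L_d>0$ such that for every $L\ge L_d$ the system \eqref{e} has a positive $d$-symmetric solution in $\R^3$ with these properties.
\begin{itemize}
\item[(i)] $U$ is even with respect to the planes $x_3=\pm L/2$, it satisfies $U(z,-x_3)=TU(z,x_3)$, and
\[
\partial_3u>0>\partial_3v\qquad\text{for }|x_3|<L/2.
\]
In particular $U$ is periodic in $x_3$ with least period $2L$.
\item[(ii)] $\rho^{-d}U(\rho x)\to W(x)$ locally uniformly in $\R^3$ as $\rho\to\infty$.
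\item[(iii)] The first homology groups of $\{u>v\}$ and $\{u<v\}$ have infinite rank.
\end{itemize}
\end{theorem}

These solutions have no harmonic counterpart. A harmonic function of polynomial growth which is periodic in $x_3$ does not depend on $x_3$, and the set where a polynomial is positive has finite topology. The phases in Theorem \ref{t1} are arranged like the two sides of the saddle towers of Scherk and Karcher \cite{karcher}.

Now we turn to the converse problem. In $\Omega=B_1\times(0,1)$ consider
\begin{equation}\label{cyl}
\left\{\begin{aligned}
&\Delta u=\beta uv^2,\quad \Delta v=\beta vu^2&&\text{in }\Omega,\\
&(u,v)=W&&\text{on }\partial B_1\times(0,1),\\
&\partial_3u=\partial_3v=0&&\text{on }B_1\times\{0,1\}.
\end{aligned}\right.
\end{equation}
The limit problem is the Laplace equation, and $w$ is its only solution. The linearized problem, posed in $\Omega$ or in a nodal domain of $w$, has only the trivial solution. Thus $w$ satisfies the analogues of both non-degeneracy conditions of \cite{kpv}.

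\begin{theorem}\label{t2}
\begin{itemize}
\item[(i)] For every integer $j$ with $1\le j\le\beta^{1/(2d+2)}/L_d$, problem \eqref{cyl} has a positive solution $U_{\beta,j}$ whose components have exactly $j$ intervals of monotonicity in $x_3$. Its Morse index is at least $j$.
\item[(ii)] $\max_j\|U_{\beta,j}-W\|_{H^1(\Omega)}\to0$ as $\beta\to\infty$.
\item[(iii)] For large $\beta$ there are also three distinct positive solutions independent of $x_3$, all converging to $W$ in $H^1$. Hence uniqueness already fails for the Dirichlet problem in the disc.
\end{itemize}
\end{theorem}

The nodal set of a non-constant entire harmonic function has no compact components. The last theorem shows that the interface of an entire solution can have them.

\begin{theorem}\label{t3}
Every positive radial solution of \eqref{e} in a disc is the limit, in $C^2_{loc}$ of that disc, of positive entire solutions of polynomial growth.

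Moreover, for every $m$ there is a positive solution of \eqref{e} in $\R^2$, of polynomial growth, such that $\{u=v\}$ has $m$ nested components which are smooth simple closed curves.
\end{theorem}

\begin{remark}\rm
Different values of $L$ in Theorem \ref{t1} give solutions which are not related by a rigid motion, an exchange of components, or a scaling $U\mapsto\lambda U(\lambda\,\cdot)$. Indeed, (ii) fixes the scale and the direction of the axis, and then (i) fixes $L$. The restriction $d\ge2$ is necessary by \cite{wang}.
\end{remark}

\begin{remark}\rm
The theorems show what a classification must allow for, but they do not provide one. We obtain no upper bound on the number of solutions of \eqref{cyl}. The proofs use the dihedral symmetry and $f\equiv0$, and crossings without symmetry are not treated.
\end{remark}

We illustrate Theorem \ref{t2} with two examples.

\begin{example}\rm
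For $w=x_1^2-x_2^2$ the nodal set consists of two orthogonal planes, and \eqref{cyl} has at least $c\beta^{1/6}$ solutions for large $\beta$. If both right hand sides are replaced by the Lotka--Volterra term $\beta uv$, then $u-v$ is harmonic and the positive solution is unique by the maximum principle. So the two models have the same limit, but very different sets of solutions.
\end{example}

\begin{example}\rm
Replace the interval $(0,1)$ by the torus $\R^{n-2}/\mathbb Z^{n-2}$, with variable $y$. For $0\ne k\in\mathbb Z^{n-2}$ with $2L_d|k|\le\beta^{1/(2d+2)}$, the construction gives a solution depending on $y$ through $k\cdot y$, with least period $1$ in that quantity. This yields at least $c\beta^{(n-2)/(2d+2)}$ solutions with the same limit.
\end{example}

The proof of Theorems \ref{t1} and \ref{t2} rests on one observation. In the variable $\zeta=z^d$ the Dirichlet integral is unchanged, while the interaction acquires the weight $|\zeta|^{2/d-2}$. Moving the interface away from the singularity of this weight lowers the energy. A crossing therefore tends to open, and it can do so in two ways, which are exchanged by $T$. We minimize the energy among pairs that alternate between the two ways along the axis.

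Several tools are borrowed. The frequency function and the use of symmetry to control growth come from \cite{btww}. Averaging two opposite translations with a logarithmic cutoff is a known device, see for instance \cite{sv}. Periodic solutions arising from an unstable solution in fewer variables were found for scalar equations by Dancer \cite{dancer1}, by bifurcation.

Section \ref{s2} contains the growth estimates, and Section \ref{s3} shows that the symmetric planar solutions do not minimize the energy. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s4}, and Theorem \ref{t3} in Section \ref{s5}. The proofs of two auxiliary lemmas are postponed to Sections \ref{s6} and \ref{s7}. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $d$. We write
\[
e(U)=|\nabla u|^2+|\nabla v|^2+u^2v^2 .
\]

\section{The growth estimates}\label{s2}

\subsection{The frequency function}

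In this section $U$ is a positive solution of \eqref{e} in $B_R\times\R$, where $0<R\le\infty$, and $U$ is $2L$-periodic in $x_3$. We allow $L=0$, which means that $U$ does not depend on $x_3$. Let $\av{\cdot}_r$ be the mean over the circle $|z|=r$ and over a period in $x_3$. Define
\[
H(r)=\av{|U|^2}_r,\qquad N(r)=\frac{rH'(r)}{2H(r)},\qquad
A(r)=\av{|U_\theta|^2+r^2|\partial_3U|^2+2r^2u^2v^2}_r .
\]

\begin{lemma}\label{freq}
We have $N\ge0$ and
\begin{equation}\label{ric}
rN'\ \ge\ \frac AH-N^2\ \ge\ \frac2H\int_0^r\rho\,\av{u^2v^2}_\rho\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
With $s=\log r$ the system reads
\[
U_{ss}+U_{\theta\theta}+r^2\partial_{33}U=r^2(uv^2,vu^2).
\]
Multiply by $U$ and average. The quantity $D=\av{U\cdot U_s}_r=NH$ satisfies $D_s=\av{|U_s|^2}_r+A$, so $D\ge0$. By the Cauchy--Schwarz inequality $\av{|U_s|^2}_r\ge N^2H$. Hence
\[
N_s=D_s/H-2N^2\ge A/H-N^2.
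\]
Next multiply by $2U_s$, average, and integrate from $r=0$. With $P=|\partial_3U|^2+u^2v^2$ we get
\begin{equation}\label{poh}
\av{|U_s|^2}_r+2\int_0^r\rho\,\av{P}_\rho\,d\rho=\av{|U_\theta|^2+r^2P}_r .
\end{equation}
The right hand side is at most $A$, which gives the second inequality.
\end{proof}

\begin{lemma}\label{bdry}
Suppose that $R<\infty$, that $U$ is bounded, and that its boundary values on $|z|=R$ are $M(g^+,g^-)$, where $M>0$, $g=\cos d\theta+\kappa$ and $\kappa\in\R$. Then $N\le d$ on $(0,R)$.
\end{lemma}

\begin{proof}
The pair $U$ is the sum of the planar harmonic extension of its Lipschitz boundary values and of a function which is $C^1$ up to the boundary and vanishes there. Therefore $\nabla U(r,\cdot)$ converges in $L^2$ as $r\to R$, and $P=0$ for $r=R$. Letting $r\to R$ in \eqref{poh} we find
\[
N(R)^2H(R)\le\av{|U_\theta|^2}_R=\tfrac12M^2d^2\le d^2H(R).
\]
We conclude because $N$ is non-decreasing.
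\end{proof}

\subsection{The symmetric class}

Let $\bar U$ denote the mean of $U$ in $x_3$.

\begin{definition}
We denote by $\cS(R,L)$ the set of the solutions as above which are $d$-symmetric and satisfy
\[
T\bar U=\bar U,\qquad N\le d,\qquad \lim_{r\to R}2r^{-2d}H(r)=1 .
\]
\end{definition}

The bound $N\le d$ makes $r^{-2d}H$ non-increasing, so $2H\ge r^{2d}$ in this class. The opposite bound comes from the next lemma, which is proved in Section \ref{s6}.

\begin{lemma}\label{ang}
If $U\in\cS(R,L)$ and $1+L\le r<R$, then
\[
A(r)\ge\Big(d^2-C\sqrt{(1+L)/r}\Big)H(r).
\]
\end{lemma}

We also use the following result \cite[Theorem 1.4]{btww}. Let $U$ be a positive solution of \eqref{e} in $\R^n$ whose Almgren frequency is bounded, which is the case when $U$ has polynomial growth. Normalize the functions $U(\rho\,\cdot)$ in $L^2$ of the unit sphere. Then every sequence $\rho\to\infty$ has a subsequence along which they converge locally uniformly to $(\Psi^+,\Psi^-)$, where $\Psi$ is a non-constant homogeneous harmonic polynomial.

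\begin{proposition}\label{growth}
\begin{itemize}
\item[(i)] If $U\in\cS(R,L)$ and $1+L\le r<R$, then
\[
1\le2r^{-2d}H(r)\le\exp\big(C\sqrt{(1+L)/r}\big).
\]
\item[(ii)] Fix $L$, and let $U_n\in\cS(R_n,L)$ with $R_n\in(0,\infty]$ and $R_n\to\infty$. Then a subsequence converges in $C^2_{loc}$ to an element of $\cS(\infty,L)$.
\item[(iii)] If $U\in\cS(\infty,L)$, then $|U|\le C_L(1+r)^d$. Every sequence $\rho\to\infty$ has a subsequence along which $\rho^{-d}U(\rho\,\cdot)$ converges locally uniformly to $(w^+,w^-)$ or to $(w^-,w^+)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $y=d-N\in[0,d]$. By \eqref{ric} and Lemma \ref{ang},
\[
ry'\le-(d+N)y+C\sqrt{(1+L)/r}\le-dy+C\sqrt{(1+L)/r}.
\]
Integrating from $r=1+L$ gives $y\le C\sqrt{(1+L)/r}$. Since
\[
\log\big(2r^{-2d}H(r)\big)=2\int_r^Ry(\rho)\,\frac{d\rho}\rho,
\]
we obtain (i).

The components of $U$ are subharmonic and $H$ is non-decreasing. Hence (i) and the mean value inequality give $|U|\le C_L(1+r)^d$ for $r\le R/3$, once $R$ is large. Elliptic estimates then provide a limit in (ii), and this limit satisfies the bounds in (i). In particular it is not zero. Since $T\bar U=\bar U$, neither component vanishes identically, and both are positive by the strong maximum principle. This proves (ii).

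In (iii), the $L^2$ norm of $U(\rho\,\cdot)$ on the unit sphere is comparable to $\rho^d$, by (i) and subharmonicity. By the theorem quoted above, $\rho^{-d}U(\rho\,\cdot)\to(\Psi^+,\Psi^-)$ along a subsequence, with $\Psi$ a homogeneous harmonic polynomial. The periods $2L/\rho$ tend to zero, so $\Psi$ does not depend on $x_3$. It is also $d$-symmetric, and $2\av{\Psi^2}_r=r^{2d}$ for all $r$. Hence $\Psi=\pm w$.
\end{proof}

\section{The opening of a planar crossing}\label{s3}

\begin{proposition}\label{open}
For every $U\in\cS(\infty,0)$ there is a bounded, compactly supported, $d$-symmetric $\Phi\in H^1(\R^2;\R^2)$ such that
\[
\int_{\R^2}\big(e(U+\Phi)-e(U)\big)<0 .
\]
\end{proposition}

\begin{proof}
{\em Step 1: the conformal variable.} Write $\zeta=z^d=\xi+i\eta$. The $d$-symmetric pairs are those of the form $U(z)=\hat U(\zeta)$ with $\hat U$ even in $\eta$. Their energy is $d$ times
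\[
\int\big(|\nabla\hat U|^2+K\,\hat u^2\hat v^2\big)\,d\xi\,d\eta,\qquad
K(\zeta)=d^{-2}|\zeta|^{-2\sigma},\quad\sigma=1-\tfrac1d\in(0,1).
\]
Put $F=\hat u^2\hat v^2$ and $\mathcal C=\{6|\xi|\le|\eta|\}$. In this proof the constants may depend on $U$. We claim that
\begin{gather}
\int_{|\zeta|<\rho}|\nabla\hat U|^2\le C\rho^2\quad\text{for }\rho\ge1,\label{f1}\\
\int_{|\zeta|>1}|\zeta|^{-2}KF<\infty,\label{f2}\\
F(\zeta)\le C(1+|\zeta|)^{-4}\quad\text{for }\zeta\notin\mathcal C.\label{f3}
\end{gather}

The first bound follows from $\int_{B_r}|\nabla U|^2\le2\pi N(r)H(r)\le Cr^{2d}$. For the second, divide \eqref{ric} by $r$, integrate over $(1,\infty)$, and use $0\le N\le d$ and $H\le Cr^{2d}$. By Fubini's theorem this gives $\int_{|z|>1}|z|^{-2d}u^2v^2<\infty$, which is \eqref{f2}.

If $\zeta\notin\mathcal C$, then $|w(z)|\ge|z|^d/7$. When $|z|$ is large, Proposition \ref{growth}(iii) shows that one of the components, say $u$, is at least $c|z|^d$ in the disc with centre $z$ and radius $c|z|$. In that disc $\Delta v\ge c^2|z|^{2d}v$ and $v\le C|z|^d$. Comparison with a radial solution gives $v(z)\le C|z|^de^{-c|z|^{d+1}}$, and \eqref{f3} follows.

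{\em Step 2: the translations.} Fix $t>0$ and let $\rho$ be large. Let $\chi(\zeta)$ be equal to $1$ for $|\zeta|\le\rho$, to $0$ for $|\zeta|\ge\rho^2$, and to $2-\log|\zeta|/\log\rho$ in between. The maps $\Psi_\pm(\zeta)=\zeta\pm t\chi(\zeta)$ are bi-Lipschitz and commute with $\eta\mapsto-\eta$. So $\hat U_\pm=\hat U\circ\Psi_\pm^{-1}$ define $d$-symmetric $H^1_{loc}$ pairs which agree with $U$ outside a disc.

After the change of variables, the Dirichlet integrand of $\hat U_\pm$ is $|\nabla\hat U\,D\Psi_\pm^{-1}|^2\det D\Psi_\pm$. The terms linear in $t\nabla\chi$ cancel when we average the two signs. Hence the average change of the Dirichlet integral is bounded in absolute value by
\[
Ct^2\int|\nabla\chi|^2|\nabla\hat U|^2\le\frac{Ct^2}{\log\rho},
\]
where we used \eqref{f1} on dyadic annuli.

The interaction integrand becomes $K(\zeta\pm t\chi)(1\pm t\,\partial_\xi\chi)F$. For $|\zeta|\ge\rho$, the average over the two signs differs from $KF$ by at most $Ct^2|\zeta|^{-2}KF$. By \eqref{f2}, as $\rho\to\infty$ the average change of the total energy tends to
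\[
G(t)=\int_{\R^2}\Big[\tfrac12K(\zeta+t)+\tfrac12K(\zeta-t)-K(\zeta)\Big]F .
\]

{\em Step 3: the sign.} The bracket is non-positive in $\mathcal C$. Indeed, if $t\ge2|\xi|$, then $|\zeta\pm t|\ge|\zeta|$. If $t<2|\xi|$, then $|\xi\pm t|\le|\eta|/2$. On that range $K$ is concave in $\xi$, because $\partial_{\xi\xi}K$ has the sign of $(2\sigma+1)\xi^2-\eta^2$.

The weight $K$ is locally integrable and tends to zero at infinity. So \eqref{f3} gives
\[
\int_{\R^2\setminus\mathcal C}K(\zeta\pm t)F\to0\qquad\text{as }t\to\infty.
\]
Therefore
\[
\limsup_{t\to\infty}G(t)\le-\int_{\R^2\setminus\mathcal C}KF<0 .
\]
Choosing first $t$ and then $\rho$ large, one of the pairs $\hat U_\pm$ has less energy than $\hat U$. Its difference with $U$, written in the variable $z$, is the required $\Phi$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}

\subsection{The minimization problem}\label{s41}

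For $L>0$ let $\Sigma_{R,L}=B_R\times(-L/2,L/2)$. We call a pair on $\Sigma_{R,L}$ {\em alternating} if it is $d$-symmetric and $U(z,-x_3)=TU(z,x_3)$. For $R<\infty$, let $\cA_{R,L}$ be the set of alternating $H^1$ pairs equal to $W$ on $|z|=R$. No condition is imposed at $x_3=\pm L/2$.

The energy $\int_{\Sigma_{R,L}}e(U)$ has a minimizer in $\cA_{R,L}$. Taking absolute values, we may assume that it is non-negative. On the box $\{0<\theta<\pi/d,\ |x_3|<L/2\}$, being alternating means that
\begin{equation}\label{alt}
v(r,\theta,x_3)=u(r,\pi/d-\theta,-x_3).
\end{equation}
On this box, rearrange $u$ increasingly in $x_3$ and then decreasingly in $\theta$, and rearrange $v$ in the opposite way. The second rearrangement keeps the monotonicity produced by the first. Both preserve \eqref{alt} and the boundary values. Monotone rearrangement increases neither the Dirichlet integrals nor, as the two directions are opposite, $\int u^2v^2$; see \cite[Chapter II]{kawohl}. We thus obtain a minimizer $U_{R,L}$ with
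\begin{equation}\label{mono}
\partial_3u\ge0\ge\partial_3v,\qquad \partial_\theta u\le0\le\partial_\theta v\qquad\text{on the box.}
\end{equation}

The energy is invariant under the finite group of symmetries that defines $\cA_{R,L}$. Hence $U_{R,L}$ solves \eqref{e}, with Neumann conditions at $x_3=\pm L/2$. We extend it by even reflections to $B_R\times\R$. By the maximum principle it is bounded and positive. It also satisfies
\[
U(z,x_3+L)=U(z,-x_3)=TU(z,x_3),
\]
so it is $2L$-periodic and $T\bar U=\bar U$. By Lemma \ref{bdry}, $U_{R,L}\in\cS(R,L)$.

\subsection{The dependence on $x_3$}

For $R\le\infty$, we say that an alternating solution $U$ is {\em minimal} in $\Sigma_{R,L}$ if
\[
\int_{\Sigma_{R,L}}\big(e(U+\Phi)-e(U)\big)\ge0
\]
for every bounded alternating $\Phi\in H^1$ which vanishes when $z$ is outside a compact subset of $B_R$. Minimizers in $\cA_{R,L}$ are minimal. For fixed $L$, minimality is preserved by $C^2_{loc}$ convergence as $R\to\infty$.

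\begin{lemma}\label{noncyl}
There is $L_d>0$ such that, if $L\ge L_d$ and $L_d\le R\le\infty$, no element of $\cS(R,0)$ is minimal in $\Sigma_{R,L}$.
\end{lemma}

\begin{proof}
Otherwise there are $L_n,R_n\to\infty$ and $U_n\in\cS(R_n,0)$ minimal in $\Sigma_{R_n,L_n}$. By Proposition \ref{growth}(ii) we may assume that $U_n\to U\in\cS(\infty,0)$. Take $\Phi$ from Proposition \ref{open}. For some $\delta>0$ and all large $n$,
\[
\int_{\R^2}\big(e(U_n+\Phi)-e(U_n)\big)\le-\delta .
\]
Perturb $U_n$ by $\min(x_3,1)\Phi$ for $x_3\ge0$, and by $\min(-x_3,1)T\Phi$ for $x_3\le0$. This perturbation is alternating. It changes the energy by at most $C'-(L_n-2)\delta$, with $C'$ independent of $n$. This is negative for large $n$, a contradiction.
\end{proof}

Let $L,R\ge L_d$, and let $U\in\cS(R,L)$ be minimal and satisfy \eqref{mono}. For $|x_3|<L/2$, the functions $\phi=\partial_3u$ and $\psi=-\partial_3v$ are non-negative and solve
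\begin{equation}\label{lin}
-\Delta\phi+v^2\phi=2uv\psi,\qquad-\Delta\psi+u^2\psi=2uv\phi .
\end{equation}
By the strong maximum principle they are both positive or both identically zero. Lemma \ref{noncyl} excludes the second case, so
\begin{equation}\label{strict}
\partial_3u>0>\partial_3v\qquad\text{in }\Sigma_{R,L}.
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{t1}}

Fix $L\ge L_d$. By Proposition \ref{growth}(ii), along a sequence $R\to\infty$ the pairs $U_{R,L}$ converge to some $U\in\cS(\infty,L)$. The limit has the same symmetries, is minimal, and satisfies \eqref{mono}. So \eqref{strict} holds, and (i) follows. The monotonicity in $\theta$ excludes the limit $(w^-,w^+)$ in Proposition \ref{growth}(iii), which proves (ii).

To prove (iii) let $q=u-v$. By \eqref{alt}, \eqref{mono} and \eqref{strict},
\[
q(r,0,L/2)>q(r,\pi/d,-L/2)=-q(r,0,L/2)\qquad\text{for all }r\ge0.
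\]
Thus $q>0$ on the horizontal rays $\theta\in\frac{2\pi}d\mathbb Z$ at the heights $L/2+2L\mathbb Z$. Likewise $q<0$ on the rays $\theta\in\frac\pi d+\frac{2\pi}d\mathbb Z$ at the heights $-L/2+2L\mathbb Z$.

Let $S^+\subset\R^2$ be the union of the radial segments of length $\rho$ from the origin at the angles $0$ and $2\pi/d$. Define $S^-$ in the same way with the angles $\pm\pi/d$. By (ii) and periodicity, for large $\rho$ we have $\pm q>0$ on the vertical lines through the two endpoints of $S^\pm$. For $k\in\mathbb Z$ consider the folded rectangles
\[
\Pi_k^\pm=S^\pm\times\big[\pm L/2+4kL,\ \pm L/2+4kL+2L\big].
\]
Their boundaries $\gamma_k^\pm$ are closed curves contained in $\{\pm q>0\}$.

The arcs $S^+$ and $S^-$ meet only at the origin, where they cross. Hence $\gamma_k^-$ crosses $\Pi_k^+$ exactly once, at the height $3L/2+4kL$, and it misses $\Pi_l^+$ for $l\ne k$. The linking number of $\gamma_l^+$ and $\gamma_k^-$ is therefore $\pm1$ if $k=l$, and $0$ otherwise. So the curves $\gamma_k^+$ are linearly independent in the homology of $\{q>0\}$, and the curves $\gamma_k^-$ are linearly independent in that of $\{q<0\}$. \qed

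\subsection{Conclusion of the proof of Theorem \ref{t2}}

Let $R=\beta^{1/(2d+2)}$ and $L=R/j$, so that $R\ge L\ge L_d$. Set
\[
U_{\beta,j}(z,x_3)=R^{-d}\,U_{R,L}(Rz,\,Rx_3-L/2).
\]
This pair solves \eqref{cyl}. By \eqref{strict}, its intervals of monotonicity are $I_i=(\frac{i-1}j,\frac ij)$, $i=1,\dots,j$.

The Morse index is the number of negative eigenvalues of
\[
Q(\phi,\psi)=\int_\Omega|\nabla\phi|^2+|\nabla\psi|^2+\beta\,(v^2\phi^2+u^2\psi^2+4uv\phi\psi)
\]
on the $H^1$ pairs that vanish for $|z|=1$. Let $Y_i$ be $\partial_3U_{\beta,j}$ on $B_1\times I_i$ and zero elsewhere. The $Y_i$ belong to this space. They solve the linearized system on their supports, which have disjoint interiors, so $Q$ vanishes on their span.

Suppose that the index is less than $j$. Then some $Y=\sum c_iY_i\ne0$ is orthogonal to all the negative eigenfunctions. As $Q(Y)=0$, it lies in the kernel. So $Y$ is $C^1$ for $|z|<1$ and satisfies the Neumann condition. If $i$ is the first index with $c_i\neq0$, it follows that $\partial_3Y=0$ at the lower end of $I_i$. This contradicts Hopf's lemma applied to \eqref{lin}, and (i) is proved.

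Since $W\in\cA_{R,L}$, each $U=U_{\beta,j}$ satisfies
\begin{equation}\label{en}
\int_\Omega|\nabla U|^2+\beta u^2v^2\le\int_\Omega|\nabla w|^2 .
\end{equation}
Let $(u,v)$ be a weak limit along any sequence with $\beta\to\infty$. Then $uv=0$. The function $u-v$ equals $w$ for $|z|=1$, and
\[
\int_\Omega|\nabla(u-v)|^2=\int_\Omega|\nabla u|^2+|\nabla v|^2\le\int_\Omega|\nabla w|^2.
\]
By the Dirichlet principle $u-v=w$, so the limit is $W$. By \eqref{en} the convergence is strong. This proves (ii).

For (iii), consider the planar energy on $B_R$ with boundary values $W$. Let $V$ be a non-negative minimizer among the $d$-symmetric pairs, and $V_0$ a non-negative minimizer among those which are also fixed by $T$. As in Section \ref{s41}, both are positive solutions.

Suppose that $TV=V$. Then $V\in\cS(R,0)$. Moreover $V$ minimizes in $\cA_{R,L}$ for every $L$, because each horizontal slice of a competitor has at least the energy of $V$. For $R\ge L_d$ this contradicts Lemma \ref{noncyl}. Hence $V$, $TV$ and $V_0$ are distinct. After rescaling they satisfy \eqref{en}, so they converge to $W$. \qed

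\section{Proof of Theorem \ref{t3}}\label{s5}

In this section all solutions are planar, and we will let $d\to\infty$. The constants $c$ and $C$ are absolute. We write $p=u+v$ and $h(r)=\av p_r$.

\subsection{An estimate uniform in the degree}

\begin{lemma}\label{harn}
Let $U$ be a positive $d$-symmetric solution in $B_R$ with $N\le d$. Then for $0<r\le R/2$,
\[
\max_{B_r}p\le Ch(r),\qquad h'(r)\ge0,\qquad h''(r)\le Ch(r)^3 .
\]
\end{lemma}

\begin{proof}
Let $|z|=r$. The discs of radius $r/d$ centred at the $d$ points $e^{2\pi ik/d}z$ are disjoint. They fill one quarter of the area of the annulus with radii $r(1\pm1/d)$. The function $p^2$ is subharmonic, $d$-symmetric and at most $2|U|^2$. Using $0\le N\le d$, we get
\[
p(z)^2\le8H\big(r(1+1/d)\big)\le8e^2H(r)\le8e^2\,h(r)\max_{\partial B_r}p .
\]
Together with the maximum principle, this gives the first inequality. The other two follow by averaging $0\le\Delta p=uvp\le p^3$ over circles.
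\end{proof}

Since $h(0)=p(0)$ and $h'(0)=0$, the lemma implies
\begin{equation}\label{small}
p\le Cp(0)\quad\text{in }B_r,\qquad r=\min\{R/2,\ c/p(0)\}.
\end{equation}

\subsection{Entire solutions with prescribed central values}

\begin{lemma}\label{ent}
For every $d\ge2$ and $\tau>0$ there is a positive $d$-symmetric solution $U^d$ in $\R^2$ with $N\le d$ and $U^d(0)=(\tau,1)$. It has polynomial growth.
\end{lemma}

\begin{proof}
Fix $M>0$. Consider the triples $(u,v,\kappa)$, where $u,v\in C(\bar B_1)$ are $d$-symmetric with values in $[0,2M]$ and $\kappa\in[-1,1]$. Map such a triple to $(\tilde u,\tilde v,\tilde\kappa)$, where
\[
\Delta\tilde u=v^2\tilde u,\quad\Delta\tilde v=u^2\tilde v\quad\text{in }B_1,\qquad
(\tilde u,\tilde v)=M\big((\cos d\theta+\kappa)^+,(\cos d\theta+\kappa)^-\big)\quad\text{on }\partial B_1,
\]
and $\tilde\kappa$ is the point of $[-1,1]$ nearest to $\kappa-u(0)+\tau v(0)$. This is a continuous compact map of a closed convex set into itself. By Schauder's theorem it has a fixed point $(u_M,v_M,\kappa)$.

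If $\kappa=1$, then $v_M\equiv0$ and $u_M(0)>0$, which would give $\tilde\kappa<1$. In the same way $\kappa\ne-1$. Hence $U_M=(u_M,v_M)$ is a positive solution with $u_M(0)=\tau v_M(0)$. Lemma \ref{bdry} gives $N\le d$.

It follows that $2H(r)\ge M^2r^{2d}$. In view of \eqref{small}, this forces $\lambda=v_M(0)\to\infty$ as $M\to\infty$. The rescaled solutions $\lambda^{-1}U_M(\cdot/\lambda)$ are defined in $B_\lambda$ and equal $(\tau,1)$ at the origin. By \eqref{small} they are bounded in a fixed disc. Since $N\le d$ and the components are subharmonic, they are bounded in every disc. A subsequence converges to the required solution.
\end{proof}

\subsection{Conclusion of the proof}

Let $V_\tau=(u_\tau,v_\tau)$ be the radial solution with $V_\tau(0)=(\tau,1)$, and let $B_{r_\tau}$ be its maximal disc of existence. Up to scaling, every positive radial solution is a restriction of some $V_\tau$. We claim that
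\begin{equation}\label{conv}
U^d\to V_\tau\quad\text{in }C^2_{loc}(B_{r_\tau})\quad\text{as }d\to\infty .
\end{equation}

Let $r_*$ be the supremum of the radii $r<r_\tau$ for which the sequence $(U^d)_d$ is bounded in $B_r$. By \eqref{small}, $r_*>0$. Any subsequential limit in $B_{r_*}$ is invariant under all rotations and equals $(\tau,1)$ at the origin, so it is $V_\tau$. Hence \eqref{conv} holds in $B_{r_*}$.

Suppose that $r_*<r_\tau$, and let $\Lambda$ bound $u_\tau+v_\tau$ and its derivative on $[0,r_*]$. For any $r<r_*$, the circular means $h$ corresponding to $U^d$ satisfy $h(r),h'(r)\le\Lambda+1$ when $d$ is large. By Lemma \ref{harn}, the sequence $(U^d)_d$ is then bounded in $B_{r+\delta}$, where $\delta>0$ depends only on $\Lambda$. Taking $r$ close to $r_*$ contradicts the definition of $r_*$. This proves \eqref{conv}, and with it the first assertion of the theorem.

The second assertion follows from the next lemma, which is proved in Section \ref{s7}.

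\begin{lemma}\label{osc}
For every $m$ there is $\tau>0$ such that $u_\tau-v_\tau$ has at least $m$ simple zeros in $(0,r_\tau)$.
\end{lemma}

Take this $\tau$, and disjoint thin annuli around the $m$ corresponding circles. By \eqref{conv}, for large $d$ the difference of the components of $U^d$ has opposite signs on the two boundary circles of each annulus, and a non-zero radial derivative inside it. Its zero set in each annulus is therefore a smooth radial graph. These $m$ graphs are nested components of the interface. \qed

\section{Proof of Lemma \ref{ang}}\label{s6}

Fix $r$ and let $\epsilon=(1+L)^2/r^2\le1$. We may assume that $A\le d^2H$, since otherwise there is nothing to prove. On the circle of radius $r$ set
\[
a(\theta)=\bar u/\sqrt H,\qquad b(\theta)=\bar v/\sqrt H.
\]
Then
\begin{equation}\label{ab}
\av{a^2+b^2}\le1,\qquad\av{a'^2+b'^2}\le A/H\le d^2 .
\end{equation}

The Poincar\'e inequality in $x_3$ gives
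\[
\av{|U-\bar U|^2}_r\le CL^2r^{-2}A\le C\epsilon H.
\]
Since $2H\ge r^{2d}$ and $r\ge1$, we also have $\av{uv}_r\le\sqrt A/r\le C\epsilon H$. Finally
\[
\av{\bar u\bar v}_r=\av{uv}_r-\av{(u-\bar u)(v-\bar v)}_r.
\]
Combining these facts we obtain
\begin{equation}\label{ab2}
\av{a^2+b^2}\ge1-C\epsilon,\qquad\av{ab}\le C\epsilon .
\end{equation}

The function $a$ is even and $2\pi/d$-periodic. From $T\bar U=\bar U$ we have $b(\theta)=a(\theta+\pi/d)$. Hence $a$ and $b$ take one and the same value $\delta$ at all the points $\theta_k=(2k+1)\pi/(2d)$.

By \eqref{ab}, the functions $a$ and $b$ are bounded in $C^{1/2}$ by a constant $C$. So both are at least $\delta/2$ on an interval of length $c\delta^2$. Then \eqref{ab2} gives $\delta^4\le C\epsilon$.

The functions $a-\delta$ and $b-\delta$ vanish at the ends of each interval $(\theta_k,\theta_{k+1})$. These intervals have first Dirichlet eigenvalue $d^2$. Therefore
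\[
\frac AH\ge\av{a'^2+b'^2}\ge d^2\av{(a-\delta)^2+(b-\delta)^2}\ge d^2-C\epsilon^{1/4},
\]
as claimed. \qed

\section{The oscillation of the radial solutions}\label{s7}

Here we prove Lemma \ref{osc}. For $\tau=1$ we have $u_1=v_1=a$, where
\[
a''+a'/r=a^3,\qquad a(0)=1,\quad a'(0)=0 .
\]
The function $a$ is increasing. By the Keller--Osserman theorem \cite{keller}, $r_1<\infty$ and $a\to\infty$ as $r\to r_1$. From $a''\le a^3$ we get $a'\le a^2/\sqrt2$. Integrating this between $r$ and $r_1$ gives
\[
a(r)^2\ge\frac2{(r_1-r)^2}.
\]

The difference of the components of any solution satisfies $\Delta(u-v)=-uv(u-v)$. Hence $\phi=\partial_\tau(u_\tau-v_\tau)|_{\tau=1}$ solves
\[
\phi''+\phi'/r+a^2\phi=0,\qquad\phi(0)=1,
\]
and $y=\sqrt r\,\phi$ solves $y''+\big(a^2+\frac1{4r^2}\big)y=0$. The solutions of the Euler equation $y''+2(r_1-r)^{-2}y=0$ oscillate near $r_1$, because $2>1/4$. By Sturm's comparison theorem, $\phi$ has infinitely many zeros in $(0,r_1)$, and they are all simple.

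As $\tau\to1$, the quotient $(u_\tau-v_\tau)/(\tau-1)$ converges to $\phi$ in $C^1_{loc}([0,r_1))$. So for $\tau\ne1$ close enough to $1$, the function $u_\tau-v_\tau$ has at least $m$ simple zeros. \qed

\end{document}
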